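\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{Coarse subalgebras of selfless C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every separable tracial selfless C*-algebra contains a coarse copy of the Jiang--Su algebra. This is a C*-algebraic counterpart of Popa's coarse decomposition of II$_1$ factors, and it answers a question of Kunnawalkam Elayavalli. The copy that we construct is a uniform limit of free factors, and the existence of such a copy characterizes selflessness.
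\end{abstract}

\maketitle

In \cite{popa}, Popa proves that every II$_1$ factor $M$ with separable predual has a hyperfinite subfactor $R$ that is \emph{coarse}: the $R$-bimodule $L^2(M)\ominus L^2(R)$ is a multiple of $L^2(R)\otimes L^2(R)$. Thus, at the level of bimodules, $R$ sits in $M$ as it would in a free product $R*P$, although $M$ need not be a free product at all.

The selfless C*-algebras of Robert \cite{selfless} have emerged as the C*-algebras that most resemble II$_1$ factors. In the tracial case they are exactly the infinite-dimensional, simple, unital, monotracial C*-algebras with strict comparison \cite{selfless, robert26}. They include the Jiang--Su algebra $\JS$, the UHF algebras, and the reduced C*-algebras of free groups and of many other groups \cite{AGKP, ozawa}. In \cite{KE}, Kunnawalkam Elayavalli asks for a version of Popa's theorem in this class, leaving open what coarseness should mean there. As a first step, he conjectures that every selfless C*-algebra admits a selfless inclusion of $\JS$, in the sense of \cite{HKPR}. What has been available so far is that $\JS$ embeds in these algebras, uniquely up to approximate unitary equivalence \cite{nccw}.

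We answer the question, and confirm the conjecture, for all separable tracial selfless C*-algebras. Both are consequences of a stronger statement. Given such an $A$, we find a unital copy $\JS\subseteq A$, a trace-preserving conditional expectation $E\colon A\to\JS$, and embeddings $\theta_n\colon A\to A*\JS$ into the reduced free product, such that for every tuple $x$ in $A$ and every $*$-polynomial $Q$,
\[
\|Q(\theta_n(x),z)\|\to\|Q(x,z)\|
\quad\text{and}\quad
E(Q(\theta_n(x),z))\to E(Q(x,z))
\]
\emph{uniformly over all tuples $z$ of contractions in $\JS$}. On the left-hand sides, $z$ is placed in the second free factor and $E$ is the expectation onto that factor. We call such a subalgebra an \emph{asymptotic free factor}. Uniformity is the essential point, since pointwise convergence of the norms can be arranged for any copy of $\JS$.

In Section \ref{sec:definition} we define asymptotic free factors. We also show that the free exactness theorem of Skoufranis \cite{skoufranis} and Pisier \cite{pisier} holds uniformly over the unit ball of one of the factors.

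Section \ref{sec:existence} contains the construction (Theorem \ref{thm:main}). It alternates between two moves. Uniqueness of embeddings places a given copy of $\JS$ next to a free factor of $A*\JS$, and selflessness carries this configuration back into $A$. The scheme is modeled on Elliott's intertwining argument for tensorial absorption \cite[Theorem 7.2.2]{rordambook}. Uniqueness of embeddings has been combined with intertwining in reduced free products by Hirshberg and Phillips \cite{HP}, who obtain isomorphisms between infinite free products. In our setting an isomorphism is out of reach, as $A$ may be nuclear, and the uniform estimates take its place.

In Section \ref{sec:coarse} we propose a definition of coarseness for C*-inclusions, in terms of the correspondence determined by $E$, and we show that asymptotic free factors satisfy it. They also have properties that are invisible to the bimodule $L^2(M)\ominus L^2(R)$. They are mixing of all orders in norm, and for each $x\in\ker E$ and $\epsilon>0$ there is a constant $K$ such that
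\[
\|axb\|\leq\epsilon+K(\|a\|_2+\|b\|_2)
\]
for all contractions $a,b\in\JS$. This is a form of Haagerup's inequality \cite{haagerup}.

In Section \ref{sec:inclusions} we show that a separable C*-algebra with a faithful trace is selfless if and only if it has $\JS$ as an asymptotic free factor, and that the inclusion of $\JS$ is then selfless. In Section \ref{sec:examples} we obtain coarse maximal abelian subalgebras isomorphic to $C([0,1])$, and we return to II$_1$ factors. We do not treat non-separable algebras or non-tracial states.

\section{Preliminaries on free products and selflessness}

All C*-algebras, subalgebras and embeddings are unital. A C*-probability space is a C*-algebra together with a state whose GNS representation is faithful. We call it \emph{tracial} if the state is a faithful trace. In that case the trace is always written $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$. Embeddings are required to preserve the states. We fix a free ultrafilter $\U$ on $\N$. Ultraproducts are taken in norm and carry the limit state, whose GNS representation need not be faithful.

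Free products are reduced, and $C(\T)$ and $C([0,1])$ carry the Lebesgue trace. We use the following standard facts without further mention.
\begin{itemize}
\item Embeddings $P\to P'$ and $B\to B'$ of C*-probability spaces induce an embedding $P*B\to P'*B'$ \cite{BD}.
\item A free product of tracial spaces is tracial \cite{dykema}.
\item Two freely independent subalgebras of a tracial space generate a copy of their reduced free product \cite[Lemma 1.3]{DR}.
\end{itemize}

The next result is the free exactness theorem of \cite{skoufranis, pisier}, in the form given in \cite[Theorem 1.8]{selfless}.

\begin{theorem}\label{thm:exact}
For $i=1,2$, let $C_i$ and $C_{i,k}$, $k\in\N$, be separable C*-probability spaces, and let $C_i\to\prod_\U C_{i,k}$ be embeddings. These extend to an embedding
\[
C_1*C_2\to\prod\nolimits_\U(C_{1,k}*C_{2,k}).
\]
\end{theorem}

A separable tracial space $A\neq\C$ is \emph{selfless} if there is an embedding $A*C(\T)\to A^\U$ that restricts to the diagonal embedding on $A$. This agrees with the original definition, by \cite[Theorem 2.6]{selfless}. If the embedding can be chosen to map $C(\T)$ into $B^\U$, for a subalgebra $B\subseteq A$, then the inclusion $B\subseteq A$ is selfless in the sense of \cite{HKPR}. We need the following results of Robert.

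\begin{theorem}\label{thm:robert}
\begin{enumerate}[(i)]
\item A tracial selfless C*-algebra is simple, has stable rank one, has a unique 2-quasitracial state, and has strict comparison \cite[Theorem 3.1]{selfless}.
\item The algebra $\JS$ embeds in every tracial selfless C*-algebra, and any two such embeddings are approximately unitarily equivalent \cite[Proposition 6.3.1]{nccw}.
\item The algebras $\JS$ and $\JS*\JS$ are selfless \cite[Theorems 4.2 and 5.2]{selfless}.
\end{enumerate}
\end{theorem}

Let $P$ and $B$ be tracial, and let $E\colon P*B\to B$ be the canonical trace-preserving conditional expectation. By a \emph{$P$-word} we mean a product $p_1b_1p_2\cdots b_{m-1}p_m$, with $m\geq1$, in which all $p_i\in P$ and $b_i\in B$ have trace zero. The next lemma is well known.

\begin{lemma}\label{lem:words}
\begin{enumerate}[(i)]
\item The elements $vyw$, with $v,w\in B$ and $y$ a $P$-word, span a dense subspace of $\ker E$.
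\item If $y,y'$ are $P$-words and $b\in B$, then $E(y^*by')=\tau(b)\tau(y^*y')1$.
\item If $y$ is a $P$-word and $a,b\in B$, then
\[
\|ayb\|\leq\|y\|\big(\|a\|_2\|b\|+\|a\|\|b\|_2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_0\subseteq L^2(P*B)$ be the closed span of the $P$-words. The Fock space decomposition gives
\[
L^2(P*B)=L^2(B)\oplus\big(L^2(B)\otimes H_0\otimes L^2(B)\big),
\]
with $vyw$ corresponding to $v\otimes y\otimes w$. So $E$ vanishes on the elements $vyw$. Together with $B$ they span a dense subspace of $P*B$, which gives (i). The same decomposition gives $\tau(y^*by'w)=\tau(b)\tau(y^*y')\tau(w)$ for all $w\in B$, which is (ii).

For (iii), let $f$ be the projection onto the closed span of the reduced words whose first letter is in $P$. Then $fcf=\tau(c)f$ for $c\in B$, and so $\|af\|=\|a\|_2$ and $\|fb\|=\|b\|_2$. Also $(1-f)y(1-f)=0$, that is, $y=fy+(1-f)yf$. The inequality follows.
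\end{proof}

\section{Definition and first properties}\label{sec:definition}

Fix a separable tracial space $B$. By a \emph{$B$-space} we mean a tracial space $C$ with a distinguished embedded copy of $B$ and a trace-preserving conditional expectation $E\colon C\to B$. We write $E_r=\id\otimes E$ on $M_r(C)$. A free product $P*B$ is always made into a $B$-space by means of its \emph{last} factor.

Tuples are finite. Let $x$ and $x'$ be tuples of the same length $l$ in two $B$-spaces. For a noncommutative $*$-polynomial $Q$ in variables $X_1,\ldots,X_l$ and $Z_1,\ldots,Z_m$, put
\begin{align*}
\delta_Q(x,x')={}&\sup_{z}\big|\,\|Q(x,z)\|-\|Q(x',z)\|\,\big|\\
&+\sup_{r\geq1}\,\sup_{z}\big\|E_r(Q(1_r\otimes x,z))-E_r(Q(1_r\otimes x',z))\big\|.
\end{align*}
Here $z$ runs over the $m$-tuples of contractions in $B$ in the first line, and in $M_r(B)$ in the second line. For each $l$, enumerate as $Q_1,Q_2,\ldots$ the polynomials of this kind with coefficients in $\mathbb Q(i)$, and put
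\[
\delta(x,x')=\sum_j2^{-j}\min(1,\delta_{Q_j}(x,x')).
\]
This is a pseudometric on $l$-tuples in $B$-spaces.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item If $\gamma$ is an embedding of one $B$-space in another that is the identity on $B$, then $\delta(\gamma(x),x)=0$.
\item Given $l$, $L$ and $\epsilon>0$, there is $\eta>0$ with the following property. If $x,x'$ are $l$-tuples in the same $B$-space, with entries of norm at most $L$ and $\max_i\|x_i-x_i'\|<\eta$, then $\delta(x,x')<\epsilon$.
\item If $\delta(x_n,x)\to0$, then $\delta_Q(x_n,x)\to0$ for every $*$-polynomial $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $E(c)$ is determined by $\tau(E(c)b)=\tau(cb)$ for $b\in B$. Hence $E\gamma=E$, and (i) follows. Part (ii) holds because $Q$ is Lipschitz on bounded sets, with a constant that does not depend on the C*-algebra. In (iii), the choice $Q=X_i$ shows that the entries of $x_n$ are bounded, and we may then approximate the coefficients of any $Q$ from $\mathbb Q(i)$.
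\end{proof}

\begin{definition}\label{def:aff}
Let $A$ be a separable tracial space. A subalgebra $B\subseteq A$ is an \emph{asymptotic free factor} of $A$ if there are a trace-preserving conditional expectation $E\colon A\to B$, separable tracial spaces $P_n$, and embeddings $\theta_n\colon A\to P_n*B$, such that
\[
\delta(\theta_n(x),x)\to0\quad\text{for every tuple $x$ in $A$.}
\]
\end{definition}

Of course, $B$ is an asymptotic free factor of $P*B$. The construction of other examples depends on the following uniform version of free exactness.

\begin{proposition}\label{prop:uniform}
Let $P$ and $P_k$, $k\in\N$, be separable tracial spaces, and let $\sigma\colon P\to\prod_\U P_k$ be an embedding. Let
\[
\tilde\sigma\colon P*B\to\prod\nolimits_\U(P_k*B)
\]
be the embedding that extends $\sigma$ and is diagonal on $B$. If $t$ is a tuple in $P*B$ and $(t_k)_k$ represents $\tilde\sigma(t)$, then $\lim_\U\delta(t_k,t)=0$.
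\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic} (ii), we may assume that the entries of $t$ are polynomials in a tuple $p$ of $P$ and in finitely many contractions of $B$. We may also assume that $t_k$ is obtained by substituting $p_k$ for $p$, where $(p_k)_k$ represents $\sigma(p)$. The fixed contractions of $B$ can be absorbed into the variables $Z$. It is therefore enough to show that $\lim_\U\delta_Q(p_k,p)=0$ for every $Q$. We treat the two terms of $\delta_Q$ separately.

\emph{Norms.} We must show that
\begin{equation}\label{eq:norms}
\lim_\U\|Q(p_k,z_k)\|_{P_k*B}=\lim_\U\|Q(p,z_k)\|_{P*B}
\end{equation}
for any sequence $(z_k)_k$ of tuples of contractions in $B$. The limit trace on $B^\U$ is degenerate in general, so we first enlarge $B$. Let $H=L^2(B)$ and $D=B+\mathcal K(H)$, and let $\omega$ be the vector state of $\hat1\in H$. Then $(D,\omega)$ is a separable C*-probability space containing $B$. Both sides of \eqref{eq:norms} can be computed with $D$ in place of $B$.

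For $d\in D^\U$ we have
\begin{equation}\label{eq:gns}
\|d\|^2=\sup\{\omega^\U(e^*d^*de):e\in D^\U,\ \|e\|\leq1\}.
\end{equation}
Indeed, if $(d_k)_k$ represents $d$, let $e_k$ be the rank one operator that sends $\hat1$ to a unit vector on which $d_k$ almost attains its norm. By adjoining such elements $e$ countably many times, we obtain a separable subalgebra $D_0\subseteq D^\U$ that contains the entries of $z=(z_k)_k$ and in which \eqref{eq:gns} still holds. In particular, $\omega^\U|_{D_0}$ has faithful GNS representation.

By Theorem \ref{thm:exact}, $P*D_0$ embeds in $\prod_\U(P_k*D)$ through $\sigma$, and it embeds in $(P*D)^\U$ through the diagonal embedding of $P$. Thus both sides of \eqref{eq:norms} are equal to $\|Q(p,z)\|_{P*D_0}$.

\emph{Expectations.} Let $y_1,\ldots,y_n\in P$, and let $(y_{i,k})_k$ represent $\sigma(y_i)$. We claim that
\[
E_r(z_0y_{1,k}z_1\cdots y_{n,k}z_n)\longrightarrow E_r(z_0y_1z_1\cdots y_nz_n)
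\]
in norm along $\U$, uniformly in $r$ and in the contractions $z_0,\ldots,z_n\in M_r(B)$. Here we write $y$ for $1_r\otimes y$. The claim finishes the proof, since $Q$ is a linear combination of such monomials.

We use induction on $n$, the case $n=0$ being trivial. Split each $y_i$ and each $y_{i,k}$ into its trace and its centered part. A term in which a trace occurs is a scalar multiple of a shorter monomial, and $\tau(y_{i,k})\to\tau(y_i)$. So we may assume that all the $y_i$ and $y_{i,k}$ have trace zero. For $0<i<n$ write $z_i=m_i+z_i^\circ$, where $m_i=(\id\otimes\tau)(z_i)\in M_r\otimes1$. Then $\|m_i\|\leq1$ and $\|z_i^\circ\|\leq2$. Expand both monomials accordingly. The term containing all of the $z_i^\circ$ has expectation zero on both sides, by Lemma \ref{lem:words} (i). Every other term contains some $m_i$. This commutes with $y_i$ and with $y_{i,k}$, so it can be moved one place to the left, after which $y_iy_{i+1}$ and $y_{i,k}y_{i+1,k}$ count as single letters. The induction hypothesis applies to these terms.
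\end{proof}

\section{Existence of asymptotic free factors}\label{sec:existence}

Let $\iota_1,\iota_2\colon B\to B*B$ be the two factor embeddings. For a unitary $w\in B*B$ and $b\in B$, put
\[
d_w(b)=\|w\iota_2(b)w^*-\iota_1(b)\|.
\]
By analogy with tensor products, we say that $B$ has an \emph{approximately inner free half flip} if $\iota_1$ and $\iota_2$ are approximately unitarily equivalent. In other words, $d_w$ can be made arbitrarily small on any finite set. By Theorem \ref{thm:robert} (ii) and (iii), $\JS$ has this property.

We write $\iota$ for the embedding of $B$ as the last factor of a free product. Given an embedding $\phi\colon B\to A$ into a tracial space and a unitary $w\in B*B$, define an embedding
\[
\theta_{\phi,w}\colon A\to A*B,\qquad\theta_{\phi,w}(x)=W^*xW,\quad\text{where }W=(\phi*\id)(w).
\]
Since $\phi*\id$ is isometric,
\begin{equation}\label{eq:dw}
\|\theta_{\phi,w}(\phi(b))-\iota(b)\|=d_w(b)\qquad(b\in B).
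\end{equation}

The first lemma says that if $\phi(B)$ is already a free factor, then $\theta_{\phi,w}$ moves tuples very little in the pseudometric $\delta$.

\begin{lemma}\label{lem:stable}
Let $P$ be tracial, let $t$ be a tuple in $P*B$, and let $\epsilon>0$. There are a finite set $G\subset B$ and $\eta>0$ such that
\[
\delta(\theta_{\iota,w}(t),t)<\epsilon
\]
whenever $d_w(b)<\eta$ for all $b\in G$. Here $\theta_{\iota,w}(t)$ lies in the $B$-space $(P*B)*B$.
\end{lemma}

\begin{proof}
Identify $(P*B)*B$ with $P*(B*B)$. Then $P*B$ becomes $C^*(P,\iota_1(B))$, and $\theta_{\iota,w}(t)=w^*tw$. The algebra $w\iota_2(B)w^*$ lies in $B*B$, so it is free from $P$. Hence there is an embedding $\gamma\colon P*B\to P*(B*B)$ with
\[
\gamma|_P=\id,\qquad\gamma(\iota_1(b))=w\iota_2(b)w^*.
\]
The embedding $\Ad(w^*)\circ\gamma$ carries the distinguished copy of $B$ identically onto the last factor. By Lemma \ref{lem:basic} (i), $\delta(w^*\gamma(t)w,t)=0$.

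Now approximate the entries of $t$ by polynomials in elements of $P$ and of $\iota_1(G)$, for a finite set $G$. Since $\gamma$ is isometric, $\max_i\|\gamma(t_i)-t_i\|$ is as small as we like once $\eta$ is small enough. Lemma \ref{lem:basic} (ii), applied to $w^*\gamma(t)w$ and $w^*tw$, completes the proof.
\end{proof}

Selflessness enters through the second lemma.

\begin{lemma}\label{lem:realize}
Let $A$ be separable, tracial and selfless. Let $\phi\colon B\to A$ be an embedding and $w\in B*B$ a unitary. There are an embedding $\sigma\colon A*B\to A^\U$ and unitaries $u_k\in A$ such that
\[
\sigma(\theta_{\phi,w}(x))=x\quad(x\in A),\qquad\sigma(\iota(b))=(u_k\phi(b)u_k^*)_k\quad(b\in B).
\]
\end{lemma}

\begin{proof}
Let $\sigma_0\colon A*C(\T)\to A^\U$ be an embedding that is diagonal on $A$, and let $v$ be the generating Haar unitary of $C(\T)$. The algebras $A$ and $v\phi(B)v^*$ are free. So there is an embedding $j\colon A*B\to A*C(\T)$ with $j|_A=\id$ and $j(\iota(b))=v\phi(b)v^*$. Put $W=(\phi*\id)(w)$ and $\sigma=\sigma_0\circ j\circ\Ad(W)$. Then $\sigma(W^*xW)=x$ for $x\in A$, and $\sigma(\iota(b))=u\phi(b)u^*$, where $u=\sigma_0(j(W)v)$. Choose a sequence of unitaries $(u_k)_k$ representing $u$.
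\end{proof}

Together with Proposition \ref{prop:uniform}, the two lemmas give the inductive step.

\begin{proposition}\label{prop:step}
Suppose that $B$ has an approximately inner free half flip, and let $A$, $\phi$, $w$ be as in Lemma \ref{lem:realize}. Let $\X$ be a finite set of tuples in $A$, let $y$ be a tuple in $A*B$, let $G\subset B$ be finite, and let $\epsilon>0$. Then there are a unitary conjugate $\phi'$ of $\phi$, a unitary $w'\in B*B$, and a tuple $a$ in $A$, such that
\begin{enumerate}[(i)]
\item $d_{w'}(b)<\epsilon$ and $\|\phi'(b)-\phi(b)\|<d_w(b)+\epsilon$ for $b\in G$,
\item $\delta(\theta_{\phi',w'}(x),\theta_{\phi,w}(x))<\epsilon$ for $x\in\X$,
\item $\delta(\theta_{\phi',w'}(a),y)<\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C=A*B$, and let $\mathcal T$ be the finite set of tuples in $C$ consisting of $y$ and of the $\theta_{\phi,w}(x)$ with $x\in\X$. By Lemma \ref{lem:stable} and the hypothesis on $B$, we can choose $w'$ so that $d_{w'}<\epsilon$ on $G$ and
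\begin{equation}\label{eq:stable}
\delta(\theta_{\iota,w'}(t),t)<\epsilon\qquad(t\in\mathcal T).
\end{equation}

Take $\sigma\colon C\to A^\U$ and $(u_k)_k$ from Lemma \ref{lem:realize}, and put $\phi_k=\Ad(u_k)\circ\phi$. Since $\sigma$ is isometric, \eqref{eq:dw} gives
\begin{equation}\label{eq:close}
\lim_\U\|\phi_k(b)-\phi(b)\|=\|\iota(b)-\theta_{\phi,w}(\phi(b))\|=d_w(b).
\end{equation}
Let $\tilde\sigma\colon C*B\to(A*B)^\U$ be the embedding that extends $\sigma$ and is diagonal on the last factor. The homomorphisms $\tilde\sigma\circ(\iota*\id)$ and $(\phi_k*\id)_k$, from $B*B$ to $(A*B)^\U$, agree on both factors and are therefore equal. It follows that if $t\in\mathcal T$ and $(t_k)_k$ represents $\sigma(t)$, then $(\theta_{\phi_k,w'}(t_k))_k$ represents $\tilde\sigma(\theta_{\iota,w'}(t))$. By Proposition \ref{prop:uniform} and \eqref{eq:stable},
\begin{equation}\label{eq:limit}
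\lim_\U\delta(\theta_{\phi_k,w'}(t_k),t)=\delta(\theta_{\iota,w'}(t),t)<\epsilon.
\end{equation}
For $t=\theta_{\phi,w}(x)$ we may take $t_k=x$ for all $k$. For $t=y$ take any representing sequence $(a_k)_k$. By \eqref{eq:close} and \eqref{eq:limit}, the choice $\phi'=\phi_k$, $a=a_k$ works for all $k$ in a set belonging to $\U$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be separable, tracial and selfless, and let $B$ be a separable tracial space with an approximately inner free half flip. Let $\phi_0\colon B\to A$ be an embedding, $G\subset B$ a finite set, and $\epsilon>0$. Then there is an embedding $\phi\colon B\to A$, approximately unitarily equivalent to $\phi_0$ and within $\epsilon$ of $\phi_0$ on $G$, such that the following hold.
\begin{enumerate}[(i)]
\item $\phi(B)$ is an asymptotic free factor of $A$. In Definition \ref{def:aff} we can take $P_n=A$, with each $\theta_n$ a unitary conjugate of the first factor embedding.
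\item Conversely, every tuple in $A*B$ is a $\delta$-limit of tuples in $A$, where $A$ is made into a $B$-space by means of $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(b_j)_j$ be a dense sequence in $B$, and choose it and $n_0$ so that $G\subseteq\{b_1,\ldots,b_{n_0}\}$ and $2^{2-n_0}<\epsilon$. Let $(x^{(n)})_n$ and $(y^{(n)})_n$ be sequences of tuples in $A$ and in $A*B$, respectively, every tail of which is dense in the tuples of each length.

Start with $\phi_{n_0}=\phi_0$, with $\X_{n_0}=\varnothing$, and with a unitary $w_{n_0}$ satisfying (a) below. Apply Proposition \ref{prop:step} repeatedly, with tolerance $2^{-n-1}$ and the set $\{b_1,\ldots,b_{n+1}\}$ at step $n$. We obtain unitary conjugates $\phi_n$ of $\phi_0$, unitaries $w_n\in B*B$, and increasing finite sets $\X_n$ of tuples in $A$ such that, writing $\theta_n=\theta_{\phi_n,w_n}$, for all $n\geq n_0$:
\begin{enumerate}[(a)]
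\item $d_{w_n}(b_j)<2^{-n}$ for $j\leq n$;
\item $\|\phi_{n+1}(b_j)-\phi_n(b_j)\|<2^{1-n}$ for $j\leq n$;
\item $\delta(\theta_{n+1}(x),\theta_n(x))<2^{-n}$ for $x\in\X_n$;
\item $\X_{n+1}$ contains $x^{(n)}$, and a tuple $a^{(n)}$ with $\delta(\theta_{n+1}(a^{(n)}),y^{(n)})<2^{-n}$.
\end{enumerate}
By (b), the $\phi_n$ converge pointwise to an embedding $\phi$ that is within $\epsilon$ of $\phi_0$ on $G$. By (a) and \eqref{eq:dw},
\begin{equation}\label{eq:pointwise}
\|\theta_n(\phi(b))-\iota(b)\|\to0\qquad(b\in B).
\end{equation}
By (c) and (d), the sequence $(\theta_n(x))_n$ is $\delta$-Cauchy for a dense set of tuples $x$. The $\theta_n$ are isometric, so by Lemma \ref{lem:basic} (ii) it is $\delta$-Cauchy for every tuple $x$.

Let $E\colon A*B\to B$ be the canonical expectation. Taking $Q=X_1$, we see that
\[
E_A(x)=\lim_nE(\theta_n(x))
\]
exists in $B$ for all $x\in A$. The map $E_A$ is unital, completely positive and trace-preserving, and $E_A\circ\phi=\id$ by \eqref{eq:pointwise}. So $\phi\circ E_A$ is a conditional expectation onto $\phi(B)$, and $A$ is a $B$-space.

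Fix $x$ and $Q$, and let $z$ be a tuple in $M_r(B)$. By \eqref{eq:pointwise},
\[
\big\|Q(1_r\otimes\theta_n(x),\iota(z))-(\id\otimes\theta_n)\big(Q(1_r\otimes x,\phi(z))\big)\big\|\to0.
\]
Hence, for each fixed $z$, the norm and the expectation of $Q(1_r\otimes\theta_n(x),\iota(z))$ converge to those of $Q(1_r\otimes x,\phi(z))$. For $Q=Q_j$, the Cauchy property says that the functions of $z$ occurring in $\delta_Q$ are uniformly Cauchy. They therefore converge uniformly to their pointwise limits. Thus $\delta(\theta_n(x),x)\to0$, which proves (i).

By (c) and (i), $\delta(a^{(n)},\theta_{n+1}(a^{(n)}))\leq2^{-n}$. With (d), this gives $\delta(a^{(n)},y^{(n)})<2^{1-n}$. Part (ii) follows from the choice of $(y^{(n)})_n$ and Lemma \ref{lem:basic} (ii).
\end{proof}

\begin{corollary}\label{cor:Z}
Every separable tracial selfless C*-algebra has an asymptotic free factor isomorphic to $\JS$.
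\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the embedding provided by Theorem \ref{thm:robert} (ii).
\end{proof}

By Theorem \ref{thm:main} (ii), the inclusion obtained is proper even when $A\cong\JS$.

\begin{remark}
Popa's theorem allows the coarse subfactor to be placed inside a prescribed irreducible subfactor, and there is a similar freedom here. Suppose that $\phi_0(B)\subseteq A_0\subseteq A$, and that the embedding $\sigma_0$ in Lemma \ref{lem:realize} can be chosen with $\sigma_0(v)\in A_0^\U$. Since $j(W)\in C^*(\phi(B),v)$, all the unitaries $u_k$ can be taken in $A_0$. The embedding in Theorem \ref{thm:main} then has its image in $A_0$.
\end{remark}

\section{Coarseness}\label{sec:coarse}

Let $A$ be a $B$-space. Completing $\ker E$ for the inner product $E(x^*y)$ gives a C*-correspondence over $B$, which plays the part of $L^2(M)\ominus L^2(R)$. Its coefficients are the completely positive maps
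\[
\Phi_x\colon B\to B,\qquad\Phi_x(z)=E(x^*zx)\qquad(x\in\ker E).
\]
The part of the coarse bimodule is played by the correspondence $L^2(B)\otimes B$, with $B$ acting on the left on the first factor. The elements of the algebraic tensor product $B\odot B$ have coefficients
\begin{equation}\label{eq:coarse}
z\mapsto\sum_{i,j=1}^m\tau(v_i^*zv_j)\,w_i^*w_j\qquad(v_i,w_i\in B).
\end{equation}

\begin{definition}
The inclusion $B\subseteq A$ is \emph{coarse} if, for every $x\in\ker E$, the map $\Phi_x$ is a limit in the completely bounded norm of finite sums of maps of the form \eqref{eq:coarse}.
\end{definition}

\begin{theorem}\label{thm:coarse}
Let $B$ be an asymptotic free factor of $A$.
\begin{enumerate}[(i)]
\item The inclusion $B\subseteq A$ is coarse.
\item Let $x_0,\ldots,x_m\in\ker E$. Let $(z_{1,\lambda})_\lambda,\ldots,(z_{m,\lambda})_\lambda$ be bounded nets in $B$ that converge weakly to $0$ in $L^2(B)$. Then
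\[
\|E(x_0z_{1,\lambda}x_1\cdots z_{m,\lambda}x_m)\|\to0.
\]
\item For every $x\in\ker E$ and $\epsilon>0$ there is $K$ such that
\[
\|axb\|\leq\epsilon+K(\|a\|_2+\|b\|_2)
\]
for all contractions $a,b\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x$ be a tuple in $\ker E$. Then $E(\theta_n(x_i))\to0$ for each $i$. By Lemmas \ref{lem:words} (i) and \ref{lem:basic}, there are tuples $x^{(n)}$ in $P_n*B$ such that $\delta_Q(x^{(n)},x)\to0$ for all $Q$, and such that each entry of $x^{(n)}$ is a finite sum of elements $vyw$, with $v,w\in B$ and $y$ a $P_n$-word. We apply this with three choices of $Q$.

(i) For $Q=X^*ZX$ we get $\|\Phi_{x^{(n)}}-\Phi_x\|_{\mathrm{cb}}\to0$. If $x^{(n)}=\sum_iv_iy_iw_i$, then Lemma \ref{lem:words} (ii) gives
\[
\Phi_{x^{(n)}}(z)=\sum_{i,j}\tau(y_i^*y_j)\,\tau(v_i^*zv_j)\,w_i^*w_j.
\]
The positive matrix $(\tau(y_i^*y_j))_{i,j}$ is a sum of positive matrices of rank one. So $\Phi_{x^{(n)}}$ is a finite sum of maps of the form \eqref{eq:coarse}.

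(ii) Take $Q=X_0Z_1X_1\cdots Z_mX_m$. The approximation is uniform in $\lambda$, so by linearity we may assume that $A=P*B$ and $x_i=v_iy_iw_i$, with $y_i$ a $P$-word. The traces of the elements $w_{i-1}z_{i,\lambda}v_i$ tend to $0$. Replacing these elements by their centered parts therefore changes the product by a quantity whose norm tends to $0$. After this replacement the product has the form $v_0yw_m$, with $y$ a $P$-word, and it lies in $\ker E$.

(iii) Take $Q=Z_1XZ_2$, and choose $n$ with $\delta_Q(x^{(n)},x)<\epsilon$. Write $x^{(n)}=\sum_iv_iy_iw_i$. By Lemma \ref{lem:words} (iii), the inequality holds with $K=\sum_i\|v_i\|\|y_i\|\|w_i\|$.
\end{proof}

Our definition implies Popa's. In the next two corollaries, $B\subseteq A$ is an asymptotic free factor, and $R\subseteq M$ are the weak closures of $B$ and $A$ on $L^2(A)$.

\begin{corollary}\label{cor:vN}
If $B$ is nuclear, then the $R$-bimodule $L^2(M)\ominus L^2(R)$ is contained in a multiple of $L^2(R)\otimes L^2(R)$.
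\end{corollary}

\begin{proof}
By nuclearity, $\mu(z\otimes b^{\mathrm{op}})=\tau(zb)$ defines a state on $B\otimes_{\min}B^{\mathrm{op}}$. For $x\in\ker E$, the vector functional of $x\in L^2(M)$ is
\[
z\otimes b^{\mathrm{op}}\mapsto\tau(x^*zxb)=\mu\big(\Phi_x(z)\otimes b^{\mathrm{op}}\big).
\]
If $\Phi$ is as in \eqref{eq:coarse}, then $\mu\circ(\Phi\otimes\id)$ extends to a normal functional on $R\mathbin{\bar\otimes}R^{\mathrm{op}}$. By Theorem \ref{thm:coarse} (i), $\mu\circ(\Phi_x\otimes\id)$ is a norm limit of sums of such functionals, so it extends normally too. Hence the bimodule generated by $x$ is contained in a multiple of $L^2(R)\otimes L^2(R)$. These bimodules span a dense subspace of $L^2(M)\ominus L^2(R)$.
\end{proof}

\begin{corollary}\label{cor:pure}
If $R$ has no minimal projections, then every pure state of $B$ has a unique extension to a state of $A$.
\end{corollary}

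\begin{proof}
Let $\rho$ be a pure state of $B$. By \cite[Proposition 2.2]{AAP}, there is a decreasing net of positive contractions $a_\lambda\in B$ such that $\rho(a_\lambda)=1$ and $\|a_\lambda ba_\lambda-\rho(b)a_\lambda^2\|\to0$ for all $b\in B$. Its strong limit $a\in R$ satisfies $aRa\subseteq\C a^2$. Since $R$ has no minimal projections, $a=0$, and so $\|a_\lambda\|_2\to0$. By Theorem \ref{thm:coarse} (iii), $\|a_\lambda xa_\lambda\|\to0$ for $x\in\ker E$. Any state $\tilde\rho$ extending $\rho$ satisfies $\tilde\rho(x)=\tilde\rho(a_\lambda xa_\lambda)$, and thus vanishes on $\ker E$. This shows that $\tilde\rho=\rho\circ E$.
\end{proof}

\section{Selfless inclusions}\label{sec:inclusions}

A unitary that witnesses the selflessness of an asymptotic free factor also witnesses the selflessness of the ambient algebra.

\begin{proposition}\label{prop:transfer}
Let $B$ be an asymptotic free factor of $A$, and let $v$ be the generator of $C(\T)$. Suppose that $B*C(\T)\to B^\U$ is an embedding that is diagonal on $B$ and sends $v$ to $(v_k)_k$, with each $v_k$ unitary. Then there is an embedding $A*C(\T)\to A^\U$ that is diagonal on $A$ and sends $v$ to $(v_k)_k$.
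\end{proposition}

\begin{proof}
Let $x$ be a tuple in $A$, and let $Q$ be a $*$-polynomial with a single variable $Z$. By Theorem \ref{thm:exact}, for each $n$ there is an embedding
\[
P_n*B*C(\T)\to(P_n*B)^\U
\]
that is diagonal on $P_n*B$ and sends $v$ to $(v_k)_k$. Composing it with the embedding $\theta_n*\id$ of $A*C(\T)$, we get
\[
\lim_{k\to\U}\|Q(\theta_n(x),v_k)\|=\|Q(x,v)\|_{A*C(\T)},
\]
and the same equality with the trace in place of the norm. For every $k$, the norms of $Q(\theta_n(x),v_k)$ and $Q(x,v_k)$ differ by at most $\delta_Q(\theta_n(x),x)$. So do their traces, since $\tau=\tau\circ E$. Letting $n\to\infty$, we obtain
\[
\lim_\U\|Q(x,v_k)\|=\|Q(x,v)\|,\qquad\lim_\U\tau(Q(x,v_k))=\tau(Q(x,v)).
\]
Thus $Q(x,v)\mapsto(Q(x,v_k))_k$ is well defined, and it extends to the required embedding.
\end{proof}

\begin{theorem}
Let $A$ be a separable unital C*-algebra with a faithful tracial state. The following are equivalent:
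\begin{enumerate}[(i)]
\item $A$ is selfless.
\item $A$ has an asymptotic free factor isomorphic to $\JS$.
\item There is an inclusion $\JS\subseteq A$ that is both coarse and selfless.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is Corollary \ref{cor:Z}. Assume (ii). The inclusion is coarse by Theorem \ref{thm:coarse} (i). Since $\JS$ is selfless, Proposition \ref{prop:transfer} shows that the inclusion is selfless as well. That (iii) implies (i) follows from the definitions.
\end{proof}

\section{Maximal abelian subalgebras and II$_1$ factors}\label{sec:examples}

Popa also constructs coarse maximal abelian subalgebras in \cite{popa}. Theorem \ref{thm:main} has a similar consequence.

\begin{theorem}\label{thm:masa}
Every separable tracial selfless C*-algebra $A$ has an asymptotic free factor $B\cong C([0,1])$. This subalgebra is coarse and maximal abelian, and each of its pure states extends uniquely to $A$.
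\end{theorem}

\begin{proof}
Let $B=C([0,1])$. It embeds in $\JS$, preserving the trace \cite[Theorem 2.1]{rordamZ}, and hence in $A$. We check that it has an approximately inner free half flip.

The algebra $B*B$ is isomorphic to the C*-algebra generated by two free semicircular elements, which is selfless by \cite{HKR}. So it has stable rank one and strict comparison. Let $h_1,h_2\in B*B$ be the two copies of the identity function. For $0\leq s<t\leq1$, the elements $(h_1-t)_+$ and $(h_2-s)_+$ have ranks $1-t<1-s$, and therefore $(h_1-t)_+\precsim(h_2-s)_+$. Letting $t$ decrease to $s$, and using symmetry, we see that $(h_1-s)_+$ and $(h_2-s)_+$ are Cuntz equivalent for all $s\geq0$. In a C*-algebra of stable rank one, this implies that $h_1$ and $h_2$ are approximately unitarily equivalent \cite{CE}.

By Theorem \ref{thm:main}, we may now regard $B$ as an asymptotic free factor of $A$. Theorem \ref{thm:coarse} and Corollary \ref{cor:pure} give coarseness and the extension property. Suppose that $x\in\ker E$ commutes with $B$. The unitaries $z_k(t)=e^{2\pi ikt}$ converge weakly to $0$, so
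\[
\|E(x^*x)\|=\|E(x^*z_kx)\|\to0.
\]
Hence $x=0$, and $B$ is maximal abelian.
\end{proof}

Finally, we apply our results to a weakly dense subalgebra of a II$_1$ factor. Part (i) below is due to Popa \cite{popa}. Part (ii) is a freeness property of the kind that he used for the generator subalgebra of a free group factor \cite{popa83}.

\begin{corollary}
Let $M$ be a $\mathrm{II}_1$ factor with separable predual. There are a hyperfinite subfactor $R\subseteq M$ and a weakly dense C*-subalgebra $A\subseteq M$, invariant under the trace-preserving expectation $E_R$, such that:
\begin{enumerate}[(i)]
\item $L^2(M)\ominus L^2(R)$ is contained in a multiple of $L^2(R)\otimes L^2(R)$.
\item In the tracial ultrapower $M^\omega$, the algebras $M$ and $R^\omega$ are free with amalgamation over $R$.
\item For every $x\in A\cap\ker E_R$ and $\epsilon>0$ there is $\eta>0$ such that $\|pxq\|<\epsilon$ for all projections $p,q\in R$ of trace less than $\eta$.
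\end{enumerate}
The same holds with a maximal abelian subalgebra in place of $R$.
\end{corollary}

\begin{proof}
As a C*-algebra, $M$ is infinite-dimensional, simple and monotracial, and it has strict comparison. It is therefore selfless \cite[Theorem 1.1]{robert26}. Let $A$ be a weakly dense separable elementary submodel of $M$. It is selfless by \cite[Lemma 2.4]{selfless}. Let $B\subseteq A$ be given by Corollary \ref{cor:Z} or by Theorem \ref{thm:masa}, and let $R$ be its weak closure. Then $E_R$ extends $E$, and (i) is Corollary \ref{cor:vN}. In the first case $R$ is the hyperfinite II$_1$ factor. In the second case $R$ is maximal abelian by (i), because the coarse bimodule of a diffuse algebra has no nonzero central vectors.

By the Kaplansky density theorem, each element of $R^\omega\ominus R$ is represented by a bounded sequence in $B$ that tends weakly to $0$ along $\omega$. Likewise, each element of $M\ominus R$ is a $\|\cdot\|_2$-limit of a bounded sequence in $\ker E$. Theorem \ref{thm:coarse} (ii) then gives $E_{R^\omega}(x_0z_1x_1\cdots z_mx_m)=0$ for $x_i\in M\ominus R$ and $z_i\in R^\omega\ominus R$. This implies (ii).

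The inequality in Theorem \ref{thm:coarse} (iii) extends to contractions $a,b\in R$, by the Kaplansky density theorem and the weak lower semicontinuity of the norm. This gives (iii).
\end{proof}

\begin{question}
Let $A$ be a unital Kirchberg algebra with a pure state. Is there an analogue of Theorem \ref{thm:main} for $A$, with $\mathcal O_\infty$ in the role of $\JS$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson, and G. K. Pedersen, \emph{Excising states of C*-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli, and G. Patchell, \emph{Strict comparison in reduced group C*-algebras}, Invent. Math. (2025).

\bibitem{BD} E. Blanchard and K. Dykema, \emph{Embeddings of reduced free products of operator algebras}, Pacific J. Math. \textbf{199} (2001), 1--19.

\bibitem{CE} A. Ciuperca and G. A. Elliott, \emph{A remark on invariants for C*-algebras of stable rank one}, Int. Math. Res. Not. IMRN (2008).

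\bibitem{dykema} K. Dykema, \emph{Faithfulness of free product states}, J. Funct. Anal. \textbf{154} (1998), 323--329.

\bibitem{DR} K. Dykema and M. R{\o}rdam, \emph{Projections in free product C*-algebras}, Geom. Funct. Anal. \textbf{8} (1998), 1--16.

\bibitem{haagerup} U. Haagerup, \emph{An example of a non nuclear C*-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{HKPR} B. Hayes, S. Kunnawalkam Elayavalli, G. Patchell, and L. Robert, \emph{Selfless inclusions of C*-algebras}, preprint, 2025.

\bibitem{HKR} B. Hayes, S. Kunnawalkam Elayavalli, and L. Robert, \emph{Selfless reduced free product C*-algebras}, preprint, 2025.

\bibitem{HP} I. Hirshberg and N. C. Phillips, \emph{An isomorphism theorem for infinite reduced free products}, arXiv:2602.10220.

\bibitem{KE} S. Kunnawalkam Elayavalli, \emph{On a selfless path}, arXiv:2611.39904.

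\bibitem{ozawa} N. Ozawa, \emph{Proximality and selflessness for group C*-algebras}, preprint, 2025.

\bibitem{pisier} G. Pisier, \emph{Strong convergence for reduced free products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{19} (2016).

\bibitem{popa83} S. Popa, \emph{Maximal injective subalgebras in factors associated with free groups}, Adv. Math. \textbf{50} (1983), 27--48.

\bibitem{popa} S. Popa, \emph{Coarse decomposition of $\mathrm{II}_1$ factors}, Duke Math. J. \textbf{170} (2021), 3073--3110.

\bibitem{nccw} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), 2802--2836.

\bibitem{selfless} L. Robert, \emph{Selfless C*-algebras}, Adv. Math. (2025).

\bibitem{robert26} L. Robert, \emph{Strict comparison and selflessness}, arXiv:2609.15776.

\bibitem{rordambook} M. R{\o}rdam, \emph{Classification of nuclear, simple C*-algebras}, Encyclopaedia Math. Sci., vol. 126, Springer, 2002, pp. 1--145.

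\bibitem{rordamZ} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing C*-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{skoufranis} P. Skoufranis, \emph{On a notion of exactness for reduced free products of C*-algebras}, J. Reine Angew. Math. \textbf{700} (2015), 129--153.

\end{thebibliography}

\end{document}
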